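\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\iddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\st}{\widetilde{s}}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\xr}{X_{\mathrm{reg}}}
\newcommand{\xs}{X_{\mathrm{sing}}}
\newcommand{\step}[2]{\medskip\noindent\textit{\textbf{Step #1}. #2}\par\smallskip\noindent}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

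\title{\Large\textsc{A short proof of $L^2$ extension\\ from a log-canonical center}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of D.~Kim's $L^2$ extension theorem for a maximal log-canonical center of codimension $k$ in a normal projective variety. The estimate comes from one orthogonal projection and H\"ormander's inequality. The original statement needs a correction: in the uniform estimate, we weight the norm on the center by the $(k-1)$-st power of a logarithm. A line on the quadric cone shows that the theorem is false without this factor.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the $L^2$ extension theorem of Kim \cite[Theorem 4.2]{K10} and corrects the estimate in its statement. Let $Z$ be a subvariety of a projective variety $X$ and let $K_X+L$ be an adjoint line bundle. Metrics $g$ on $X$ and $h$ on $Z$ define $L^2$ norms of its sections (Section~\ref{metrics}), and one looks for a constant $C$ with the following property.

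\medskip
(*) \textit{For every $(B,b)$ with nonnegative curvature current, each section $s$ of $K_X+L+B$ on $Z$ of finite norm is the restriction of a section $\st$ on $X$ with}
\[ \int_X|\st|^2\cdot g\cdot b\le C\int_Z|s|^2\cdot h\cdot b|_Z . \]

Results of this kind go back to Ohsawa and Takegoshi \cite{OT}. Kim stated (*) for a maximal log-canonical center $Z$, with $h$ a \textit{Kawamata metric}, whose poles are given by the discriminant in subadjunction \cite{Ka98}. His argument combines the twisted basic estimate, global generation of multiplier ideals, approximation of plurisubharmonic functions and a Bertini theorem.

The shortest later route known to us starts from Demailly's extension theorem \cite[Theorem 2.8]{D16}, which also rests on a twisted estimate and uses the Ohsawa measure on $Z$. Kim adapted it to a single center \cite[Theorem 3.9]{K21}. Using positivity of direct images and the valuative theory of plurisubharmonic singularities, he bounded the Ohsawa measure by $h$ times a weight with zero Lelong numbers \cite[Theorem 1.5]{K19}. These results concern a smooth $X$ and a center with only one log-canonical place; with several places the Ohsawa measure is infinite \cite[Theorem 1.1]{K21}. For a hyperplane in a domain of $\CC^n$, on the other hand, Chen \cite{C11}, \cite{C26} has given very short proofs from H\"ormander's estimate.

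\begin{question}\label{question}
Does extension from a maximal log-canonical center follow as directly from H\"ormander's estimate, and with which norm on the center?
\end{question}

There are two difficulties. The first is that $Z$ has no global normal coordinates. We avoid them by an inequality (Proposition~\ref{projection}) which involves only a volume form and one function $\tau$, and mentions no subvariety at all. The second is that the resulting measure on $Z$ is a fiber integral, which can exceed the Kawamata metric by a power of a logarithm. This loss cannot be avoided: \textbf{the uniform estimate in \cite[Theorem 4.2]{K10} is false as stated} (Proposition~\ref{cone}). What we prove is the following corrected form.

\medskip
\noindent\textbf{Main Theorem} (stated precisely as \textbf{Theorem~\ref{main}}). \textit{Let $(X,D)$ be a projective log-canonical pair, $Z\not\subset\xs$ a maximal log-canonical center of codimension $k$, and $L=\OO(D+A)$ with $A$ ample. Let $h$ be a Kawamata metric. Then every section on $Z$ of finite norm for $h\cdot b$ extends to a section on $X$ of finite norm for $g\cdot b$, where $g$ is a fixed metric bounded away from zero. The estimate in \textup{(*)} holds with $\Lambda^{k-1}h$ in place of $h$, where $\Lambda$ has logarithmic growth along a hyperplane section.}
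\medskip

In the proof, we spend the positivity of $A$ on two functions. One of them leaves a single log-canonical place over $Z$, and the other is $\tau$. We extend $s$ arbitrarily to an affine open set and subtract the orthogonal projection of a cut-off of this extension. The norm of the difference is controlled by a residue, which we compare with $h$ by integrating monomials (Theorem~\ref{fiber}).

\begin{remark}\label{compare} \textit{Comparison with the original statement.}

(a) The hypotheses on $X,D,Z,A$ and $s$ are those of \cite{K10}. The factor $\Lambda^{k-1}$ is constant on $Z$ when $Z$ is a divisor or a point, and then we obtain the original estimate. In general we obtain it with a constant depending on $(B,b)$, because the sections of finite norm form a finite-dimensional space. This dependence is the gap in \cite{K10}: in Step 6 of the proof there, the constants $C'_\ell$ are chosen after $s$ and $b$.

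(b) We take $b$ to be plurisubharmonic on $\xr$, as in \cite[Question 1.1]{K10}. The theorem in \cite{K10} asks this only off a hyperplane section $H$, but Step 7 of its proof uses that the weights are bounded above near $H$, which amounts to our assumption. The assumption is necessary. Indeed $B=-(K_X+L)-H$ has a smooth semipositive metric on the Stein manifold $X\setminus H$, and $K_X+L+B$ has no nonzero section, so extension from a point fails.
\end{remark}

\begin{remark} \textit{Sources of the ideas.}

Changing the weight of a minimal solution is an idea of Berndtsson and Charpentier \cite{BC}, applied to extension by Chen \cite{C11} and B\l ocki \cite{B}. Proposition~\ref{projection} is a variant of their argument. We make the change of weight constant wherever the cut-off varies, so the cross terms of \cite{C11} do not arise. We use one projection where \cite{C26} uses a chain of them, and we give up the sharp constant obtained there. The residue is essentially the Ohsawa measure, computed as in \cite[Proposition 4.5]{D16}. The reduction to one place is a form of tie-breaking (see \cite{Ko07}), arranged so that no pole gets worse. Fiber integrals were compared with the discriminant in \cite{K19}, and our computation in monomial charts is of a standard kind.
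\end{remark}

\begin{remark} \textit{What is quoted.}

We quote no extension theorem with estimates and no result of \cite{K10}. The only $\db$ estimate is Theorem~\ref{hormander}. The comparison with $h$ uses the birational invariance of the discriminant and toroidalization, stated in Section~\ref{discriminant}. Strong openness is used only in the last step, to see that $\Lambda^{k-1}$ does not change which sections have finite norm.
\end{remark}

\noindent\textbf{Notation and Conventions}

\begin{enumerate}\small
\item We abbreviate log-canonical, simple normal crossing and plurisubharmonic to \textit{lc}, \textit{snc} and \textit{psh}. Boundaries on resolutions may have negative coefficients. In set-theoretic expressions a divisor stands for its support.
\item $d\lambda$ is Lebesgue measure in local coordinates. Positive constants $c,C$ may change from line to line.
\item For a hyperplane section $H=\divisor(\sigma_H)$ in some projective embedding of $X$, we put $\Lambda_H=-\log|\sigma_H|^2$, using a smooth metric scaled so that $\Lambda_H\ge1$.
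\end{enumerate}

\section{Preliminaries}

\subsection{Singular hermitian metrics and adjoint norms}\label{metrics}

Let $X$ be a normal projective variety, and $K_X+L$ a $\QQ$-line bundle on $X$, with $L$ defined on $\xr$. A metric is given locally by $e^{-\varphi}$ with $\varphi$ measurable. As in \cite{K10}, it is of the \textit{first kind} if the weights $\varphi$ are psh. A metric $g$ of $L$ is \textit{bounded away from zero} if it dominates a smooth metric of $L$ on $\xr$. We write $\eta_D$ for the metric given by the local equations of a $\QQ$-divisor $D$.

If $s$ is a section of $K_X+L+B$ and $b$ is a metric of $B$, then $|s|^2\cdot g\cdot b$ is a measure on $\xr$, whose mass is the \textit{adjoint norm}. Fix a smooth metric of $K_X+L$ on $X$, and let $\|s\|_b$ be the pointwise length given by this metric and $b$. Then
\[ |s|^2\cdot g\cdot b=\|s\|_b^2\,\nu_g \]
for a measure $\nu_g$ depending only on $g$. In the same way, a metric $h$ of $(K_X+L)|_Z-K_Z$ on a dense Zariski open subset of a subvariety $Z$ is the same thing as a measure $\nu_h$ on that subset.

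A measure on a manifold \textit{has poles along} an snc $\QQ$-divisor, locally $\sum a_j\divisor(w_j)$, if it is locally $\prod|w_j|^{-2a_j}d\lambda$ times a positive continuous function. Under a birational morphism, the divisor of poles is replaced by its crepant pullback.

\subsection{Plurisubharmonic functions}

We use the following facts.

\begin{itemize}
\item[(P1)] A psh function on a Stein manifold is a decreasing limit of smooth psh functions \cite[Theorem 5.5]{FN}.
\item[(P2)] A psh function on the regular part of a normal complex space extends to a psh function on the whole space \cite{GR}.
\item[(P3)] (Strong openness \cite{GZ}.) If $u$ is holomorphic, $\varphi$ is psh and $|u|^2e^{-\varphi}$ is integrable near a point of $\CC^n$, then so is $|u|^2e^{-p\varphi}$ for some $p>1$.
\end{itemize}

\noindent We also recall that a holomorphic function which is $L^2$ near a proper analytic subset of a manifold extends across it.

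\subsection{The $\db$ operator and an orthogonal projection}

The \textit{curvature} of a smooth positive volume form $\nu=e^{-\varphi}d\lambda$ is $\Theta(\nu)=\iddb\varphi$. Viewing functions as top degree forms with values in $-K_\Omega$, we can state H\"ormander's estimate as follows.

\begin{theorem}[{\cite{Ho}, \cite[VIII, (6.1)]{D}}]\label{hormander}
Let $\nu$ be a smooth positive volume form with $\Theta(\nu)\ge0$ on a Stein manifold $\Omega$. Let $v\in L^2(\nu)$ be locally Lipschitz and orthogonal to the holomorphic functions in $L^2(\nu)$. If $\alpha=\db v$ satisfies $\ii\,\overline\alpha\wedge\alpha\le\rho\,\Theta(\nu)$ for a function $\rho\ge0$, then $\int_\Omega|v|^2d\nu\le\int_\Omega\rho\,d\nu$.
\end{theorem}

The next proposition is the analytic core of the proof. In the application, $\tau$ tends to infinity along $Z$ and the holomorphic functions in $L^2(\nu)$ vanish on $Z$.

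\begin{proposition}\label{projection}
Let $\nu$ be a smooth positive volume form on a Stein manifold $\Omega$, and $\tau\ge1$ a smooth function with $\tau\,\Theta(\nu)\ge\iddb\tau$. Then for every $F\in\OO(\Omega)$,
\[ \inf_{G\in\OO(\Omega)\cap L^2(\nu)}\int_\Omega\frac{|F-G|^2}{\tau^2}\,d\nu\ \le\ 128\,\limsup_{t\to\infty}\frac1t\int_{\{\tau<t\}}|F|^2d\nu . \]
\end{proposition}

\begin{proof}
We may assume that the right side is finite. Summing over the sets $\{2^j\le\tau<2^{j+1}\}$ then shows that $F\in L^2(\tau^{-2}\nu)$. Fix $t>1$ and put
\[ \kappa=1+\min(\tau,t),\qquad \chi=\min\bigl(1,\max(2-\tau/t,\,0)\bigr). \]
Let $G$ be the orthogonal projection of $\chi F$ to the holomorphic functions in $L^2(\kappa^{-1}\tau\nu)$, and let $u=\chi F-G$. Since $\tau/\kappa\ge1/2$, we have $G\in L^2(\nu)$.

As $2\le\kappa\le1+t$, the function $v=u/\kappa$ lies in $L^2(\tau\nu)$ and is orthogonal to the holomorphic functions there. Almost everywhere $\db v=a\,\db\tau$, where
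\[ a=-\frac u{\kappa^2}\ \text{ on }\{\tau\le t\},\qquad a=-\frac F{t(1+t)}\ \text{ on }\{t<\tau<2t\},\qquad a=0\ \text{ elsewhere}. \]
By hypothesis,
\[ \Theta(\tau\nu)=\Theta(\nu)-\frac{\iddb\tau}{\tau}+\frac{\ii\,\partial\tau\wedge\db\tau}{\tau^2}\ \ge\ \frac{\ii\,\partial\tau\wedge\db\tau}{\tau^2}. \]
So Theorem~\ref{hormander}, applied to $\tau\nu$ with $\rho=|a|^2\tau^2$, gives
\[ \int_\Omega|u|^2\frac{\tau}{\kappa^2}\,d\nu\ \le\ \int_{\{\tau\le t\}}|u|^2\frac{\tau^3}{\kappa^4}\,d\nu+\frac8t\int_{\{\tau<2t\}}|F|^2d\nu . \]
The first term on the right is finite, and we move it to the left. The coefficient of $|u|^2$ becomes $\tau(2\tau+1)/(\tau+1)^4$ on $\{\tau\le t\}$, and it is $\tau/(1+t)^2$ elsewhere. Both are at least $1/(8\tau^2)$. Hence
\[ \int_\Omega\frac{|u|^2}{\tau^2}\,d\nu\le\frac{64}t\int_{\{\tau<2t\}}|F|^2d\nu . \]
Finally $F-G=u+(1-\chi)F$, and $(1-\chi)F\to0$ in $L^2(\tau^{-2}\nu)$ as $t\to\infty$.
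\end{proof}

\section{The Kawamata metric and fiber integrals}

\subsection{The discriminant and the Kawamata metric}\label{discriminant}

Let $(X,D_1)$ be a projective lc pair of dimension $n$ with $D_1\ge0$. On a projective log-resolution $f:X'\to X$, write $K_{X'}+\Gamma=f^*(K_X+D_1)$. A component $E$ of $\Gamma$ with coefficient $1$ is an \textit{lc place}, and $Z=f(E)$ is an \textit{lc center}. The center is \textit{maximal} if it lies in no other. Let $k$ be its codimension and put $R=(\Gamma-E)|_E$.

Given a resolution $Y\to Z$, choose $f$ so that $p:E\to Y$ is a morphism. For a prime divisor $P\subset Y$, let $t_P$ be the largest $t$ such that $(E,R+t\,p^*P)$ is lc over the generic point of $P$. The \textit{discriminant} is
\[ Q_Y=\sum_P(1-t_P)P . \]
A \textit{refined log-resolution} is such a choice, with $Y$ denoted by $Z'$, together with a reduced snc divisor $Q_1\subset Z'$ satisfying the standard snc conditions \cite[8.3.6]{Ko07}. These say that $R\cup p^{-1}(Q_1)$ is snc, and that over $Z'\setminus Q_1$ the map $p$ is smooth and $R$ is relatively snc.

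\begin{definition}[{\cite[Definition 3.1]{K10}}]\label{kawamata}
A \textbf{Kawamata metric} on $Z$ is a metric $h$ whose measure $\nu_h$ has poles along $Q_{Z'}$ on $Z'$, for a refined log-resolution.
\end{definition}

\noindent In the notation of \cite{K10}, $Q_{Z'}$ is $Q(R_1)$ (see \cite[8.3.7]{Ko07}), and $h=\gamma_J\cdot\eta_{Q(R_1)}$ with $\gamma_J$ a smooth metric on $Z'$. We need two results from algebraic geometry.

\begin{itemize}
\item[(D)] \textit{Invariance of the discriminant.} The divisor $Q_Y$ depends neither on $f$ nor on the lc place $E$ with center $Z$. If $Y$ dominates the $Z'$ of a refined log-resolution, then $K_Y+Q_Y$ is the pullback of $K_{Z'}+Q_{Z'}$. See properties (1) and (6) in \cite{Ha}, and also \cite{Ko07}, \cite{FH}.

\item[(T)] \textit{Toroidalization} \cite[Theorem 1.1 and Section 2.2]{ADK}. Let $E\dashrightarrow Z'$ be a dominant rational map of complete varieties and $E^\circ\subset E$ a dense Zariski open set. There are resolutions $\wt E\to E$ and $Y\to Z'$, with reduced snc divisors $\wt\Sigma\subset\wt E$ and $\Sigma\subset Y$, such that $\wt E\setminus\wt\Sigma\to E^\circ$ is an open embedding and $p:\wt E\to Y$ is a toroidal morphism. The latter means that near each point of $\wt E$ and its image there are analytic coordinates $w_j$ and $z_i$, not necessarily vanishing at these points, such that $\wt\Sigma=\{\prod w_j=0\}$, $\Sigma=\{\prod z_i=0\}$, and each $z_i\circ p$ is a monomial in the $w_j$.
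\end{itemize}

\subsection{Comparison with a fiber integral}

A prime divisor on a model of $E$ is \textit{horizontal} if it dominates $Z$, and \textit{vertical} otherwise.

\begin{theorem}\label{fiber}
Let $h$ be a Kawamata metric on $Z$ and let $E$ be any lc place with center $Z$. Let $\nu_E$ be a measure on $E$ with poles along an snc divisor $R_0\le R$ whose horizontal coefficients are less than $1$. Then there is a proper Zariski closed subset $W\subset Z$ such that, for each hyperplane section $H\supset W$ not containing $Z$,
\[ f_*\nu_E\le C\,\Lambda_H^{k-1}\,\nu_h . \]
\end{theorem}

\begin{proof}
Apply (T) with $E^\circ=E\setminus(R\cup R_0)$, and let $W$ be the image of $\Sigma$. The crepant pullbacks $\wt R_0\le\wt R$ of $R_0\le R$ are supported in $\wt\Sigma$. Over $Y\setminus\Sigma$, the map $p$ is smooth and $\wt\Sigma$ is relatively snc, so $Q_Y$ is supported in $\Sigma$. By (D), $\nu_h$ has poles along $Q_Y$. We claim that
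\[ T:=\wt\Sigma-\wt R_0-p^*(\Sigma-Q_Y) \]
is effective, with a positive coefficient on every horizontal component of $\wt\Sigma$.

For horizontal components this holds because $\nu_E$ is locally finite over a dense Zariski open subset of $Z$. Let $S$ be a vertical component. The restriction of $\ord_S$ to $\CC(Z)$ is $m\ord_P$, for some $m\ge1$ and some prime divisor $P$ on a resolution of $Y$ (by Zariski's lemma, cf.\ \cite[Lemma 2.45]{KM}). By (D), $t_P$ is the log discrepancy of $P$ for $(Y,Q_Y)$. Since $(Y,\Sigma)$ is lc, we get $t_P\ge\ord_P(\Sigma-Q_Y)$. The definition of $t_P$ now gives the claim:
\[ 1-\ord_S\wt R_0\ \ge\ 1-\ord_S\wt R\ \ge\ m\,t_P\ \ge\ \ord_Sp^*(\Sigma-Q_Y). \]

Cover $\wt E$ by finitely many relatively compact charts as in (T). Write $|d\log w|^2=d\lambda(w)/\prod|w_j|^2$, and similarly for $z$. If $T=\sum c_j\divisor(w_j)$ in a chart, then there
\[ \nu_E\le C\;p^*\Bigl(\frac{\nu_h}{|d\log z|^2}\Bigr)\prod_j|w_j|^{2c_j}\;|d\log w|^2 . \]
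The matrix of exponents of $p$ has rank $n-k$. So for a suitable set $J$ of $k-1$ indices, $w\mapsto(z,(w_j)_{j\in J})$ is a finite covering of the torus $(\CC^*)^{n-1}$, and it preserves the invariant measure up to a constant. The contribution of the chart to the density of $p_*\nu_E$ with respect to $\nu_h$ at $z$ is therefore at most
\[ C\prod_{j\in J}\int|w_j|^{2c_j-2}\,d\lambda(w_j), \]
where $w_j$ runs over the values it takes on the part of $p^{-1}(z)$ in the chart.

If $w_j$ is a unit or defines a horizontal component, the $j$-th integral is bounded. Otherwise $w_j$ divides some $z_i$, so $c\prod|z_i|\le|w_j|\le C$. As $c_j\ge0$, the integral is then at most $C(1+|\log\prod|z_i||)$. This is at most $C\Lambda_H$, because the pullback of $\sigma_H$ to $Y$ vanishes on $\Sigma$.
\end{proof}

\section{$L^2$ extension}

\subsection{Statement of the main theorem}\label{setting}

Let $X$ be a normal projective variety and $D\ge0$ a $\QQ$-divisor with $(X,D)$ lc. Let $Z\not\subset\xs$ be a maximal lc center of $(X,D)$, of codimension $k$. Let $A$ be an effective ample $\QQ$-divisor such that, for $D_1=D+A$, the pair $(X,D_1)$ is lc and has $Z$ as a maximal lc center. We put $L=\OO(D_1)$ on $\xr$ and write $K_X+L$ for $\OO(K_X+D_1)$ on $X$. Note that $Z\subset D$, since $X$ is smooth at the generic point of $Z$.

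\begin{theorem}[$L^2$ extension]\label{main}
Let $h$ be a Kawamata metric on $Z$ for $(X,D_1)$. There are a constant $C$, a hyperplane section $H\supset\xs$ not containing $Z$, and a metric $g$ of $L$ on $X\setminus H$, bounded away from zero, with the following property.

Let $B$ be a $\QQ$-line bundle on $X$ such that $K_X+L+B$ is integral, and $b$ a metric of the first kind of $B$ on $\xr$. Let $s\in H^0(Z,(K_X+L+B)|_Z)$ satisfy
\begin{equation}\label{given}
\int_Z|s|^2\cdot h\cdot b|_Z<\infty .
\end{equation}
Then there is $\st\in H^0(X,K_X+L+B)$ with $\st|_Z=s$ and
\begin{equation}\label{estimate}
\int_X|\st|^2\cdot g\cdot b\ \le\ C\int_Z\Lambda_H^{k-1}\,|s|^2\cdot h\cdot b|_Z\ <\ \infty .
\end{equation}
Here $C$, $H$ and $g$ do not depend on $B$, $b$ or $s$.
\end{theorem}

\subsection{Proof of the main theorem}

Steps 1 to 3 make the choices which are independent of $B,b,s$. Step 4 constructs the extension, and Step 5 shows that the right side of \eqref{estimate} is finite.

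\step{1}{Singling out one lc place}
Let $f_1:X_1\to X$ be a projective log-resolution of $(X,D_1)$, with $K_{X_1}+\Gamma_1=f_1^*(K_X+D_1)$. Since $Z$ is maximal, there is an affine open set $U\subset\xr$ meeting $Z$ such that all the lc places $E_j$ which meet $f_1^{-1}(U)$ have center $Z$. We work over $U$.

As $U$ is smooth, there is an exceptional $\QQ$-divisor $N_0$ with $-N_0$ ample over $U$. If there are several $E_j$, they are exceptional, and we perturb $N_0$ to make the numbers $\ord_{E_j}N_0/\ord_{E_j}f_1^*D$ distinct. Let $c_0$ be the largest of these numbers, attained at $E$. Then $N=c_0f_1^*D-N_0$ is ample over $U$. Its coefficient is $0$ on $E$ and positive on the other $E_j$. Hence for small $\delta>0$,
\begin{equation}\label{plt}
\Gamma_1-\delta N=E+(\text{components with coefficients}<1)\quad\text{over }U .
\end{equation}

For a suitable $\ell\ge1$, finitely many rational functions generate $\OO(\ell N)$ on $f_1^{-1}(U)$. They are regular on $U\setminus D$. Take $m$ large and divisible, and multiply them by one section of $mA$ which vanishes to high order on $X\setminus U$ but not identically on $Z$. Shrink $U$ so that this section has no zero on it. To the resulting list, add holomorphic sections which generate $mA$. We obtain meromorphic sections $q_1,\dots,q_r$ of $mA$ on $X$ with $\divisor(q_i)\ge-\alpha D$ for some $\alpha>0$.

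\step{2}{The metric $g$ and the function $\tau$}
Let $\gamma$ be a Fubini--Study metric of $A$, with curvature $\omega\ge0$. As $m$ is large, $\OO(mA)\otimes\mathcal I_Z$ is generated by finitely many sections $\sigma_i$. Fix a rational $\ep>0$ with $\ep\alpha<1$ and $\ep m\le1/2$, and put
\[ \theta=\log\sum_i|q_i|^2_{\gamma^m},\qquad \tau=\tau_0-\log\sum_i|\sigma_i|^2_{\gamma^m},\qquad g_0=\eta_D\cdot\gamma\cdot e^{-\ep\theta},\qquad g=\frac{g_0}{\tau^2}, \]
where the constant $\tau_0$ is chosen so that $\tau\ge2m$. All four are smooth on $\xr\setminus D$. There $\iddb\theta\ge-m\omega$ and $\iddb\tau\le m\omega$, so the curvature of $g_0$ satisfies
\begin{equation}\label{curvature}
\tau\,\Theta(g_0)\ \ge\ \tau\omega/2\ \ge\ m\omega\ \ge\ \iddb\tau .
\end{equation}

Near a point of $\xr$, write $\eta_D=e^{-\varphi}$, so that $\varphi$ is bounded above. We have $\theta\le C-\alpha\varphi$. Since $Z\subset D$, we also have $\tau\le C(1+|\varphi|)$. Thus
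\[ g\ge c\,e^{-(1-\ep\alpha)\varphi}(1+|\varphi|)^{-2}\ge c'>0, \]
and $g$ is bounded away from zero. (If $D$ is $\QQ$-Cartier, so that $L$ is defined on all of $X$, the same bound holds near $\xs$.)

\step{3}{The residue and the hyperplane section $H$}
Let $f:X'\to X$ be a log-resolution of $(X,D_1)$ and of the fractional ideal $(q_1,\dots,q_r)$ which dominates $f_1$. We keep the name $E$ for the transform of $E$, and define $\Gamma$ as in Section~\ref{discriminant}. The pullback of $\nu_0:=\nu_{g_0}$ has poles along an snc divisor $\Gamma_0$. Since $\theta$ is bounded below, we have $g_0\le C\eta_{D_1}$, that is, $\Gamma_0\le\Gamma$.

The coefficient of $E$ in $\Gamma_0$ is $1$. Indeed, $\theta$ is bounded near a general point of $E$, and $Z\not\subset A$ because $Z$ is an lc center of $(X,D)$ and $(X,D+A)$ is lc. All other coefficients of $\Gamma_0$ over $U$ are less than $1$. To see this, note that locally on $f_1^{-1}(U)$ we have $e^{-\theta}\le C\min(1,\eta_N^{-\ell})$. So $e^{-\ep\theta}\le C\eta_N^{-\delta}$ for $0<\delta\le\ep\ell$, and over $U$ the divisor $\Gamma_0$ is at most the crepant pullback of the snc divisor \eqref{plt}. In that pullback, only $E$ has coefficient at least $1$.

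In a chart where $E=\{w_1=0\}$, write $w=(w_1,w')$ and
\[ f^*\nu_0=\frac{\psi(w)\,d\lambda(w)}{|w_1|^2\prod_{j>1}|w_j|^{2a_j}},\qquad \nu_E:=\frac{\psi(0,w')\,d\lambda(w')}{\prod_{j>1}|w_j|^{2a_j}}, \]
with $\psi$ positive and continuous. The residue $\nu_E$ is independent of the chart and has poles along $R_0=(\Gamma_0-E)|_E$. So Theorem~\ref{fiber} applies to it. Choose $H\supset W\cup(X\setminus U)$ not containing $Z$. Then
\begin{equation}\label{mu}
\mu:=f_*\nu_E\le C_1\Lambda_H^{k-1}\nu_h .
\end{equation}

We record two properties of $\nu_0$. First, a holomorphic function on an open subset of $U$ which is in $L^2(\nu_0)$ vanishes on $Z$, because of the pole $|w_1|^{-2}$. Second, for every continuous $\xi\ge0$ with compact support in $U$,
\begin{equation}\label{residue}
\limsup_{t\to\infty}\frac1t\int_{\{\tau<t\}}\xi\,d\nu_0\ \le\ \pi\int_Z\xi\,d\mu .
\end{equation}
By a partition of unity on $f^{-1}(U)$, it suffices to check this for a function $\xi$ supported in one chart, a unit polydisc. If the chart misses $E$, then $f^*\nu_0$ is locally finite on it and the limit is $0$. Otherwise $w_1$ divides each $f^*\sigma_i$, so $\tau<t$ implies $|w_1|^2>e^{-t-C}$. The quantity
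\[ \frac1t\int_{e^{-t-C}<|w_1|^2<1}(\xi\psi)(w_1,w')\,\frac{d\lambda(w_1)}{|w_1|^2} \]
is uniformly bounded for $t\ge1$ and tends to $\pi(\xi\psi)(0,w')$. Since all $a_j<1$, dominated convergence in $w'$ gives \eqref{residue}.

\step{4}{The extension}
Let $B,b,s$ be given, and suppose that $I:=\int_Z\|s\|_b^2\,d\mu$ is finite. Choose an affine open set $V\subset X\setminus H$ meeting $Z$, on which $K_X+L+B$ has a frame $e$ and a multiple of $B$ is trivial. As $V$ is Stein, $s=(Fe)|_Z$ on $Z\cap V$ for some $F\in\OO(V)$. By (P1), there are smooth semipositive metrics $b_j$ on $V$ increasing to $b$. Exhaust $V$ by Stein open sets $\Omega_j\Subset V$.

Apply Proposition~\ref{projection} on the Stein manifold $\Omega_j\setminus D$ to the volume form $\nu_j=|e|^2\cdot g_0\cdot b_j$. Its curvature is $\Theta(g_0)+\Theta(b_j)$, so the hypothesis holds by \eqref{curvature}. The upper limit in the proposition is at most $\pi I$. This is \eqref{residue}, with $\xi$ equal to $\|Fe\|^2_{b_j}$ times a cut-off function supported in $V$ and equal to $1$ on $\Omega_j$. We obtain $G_j\in\OO(\Omega_j\setminus D)\cap L^2(\nu_j)$ such that $s_j=(F-G_j)e$ satisfies
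\[ \int_{\Omega_j}|s_j|^2\cdot g\cdot b_j\le128\pi I+1/j . \]
Since $g_0\ge g$ is bounded away from zero, $G_j$ extends holomorphically to $\Omega_j$. It vanishes on $Z$ by Step 3, so $s_j=s$ on $Z\cap\Omega_j$.

As $g\cdot b_j\ge g\cdot b_1$, the $s_j$ form a normal family. Let $\st$ be a limit of a subsequence on $V$. By Fatou's lemma and \eqref{mu},
\[ \int_V|\st|^2\cdot g\cdot b\ \le\ 128\pi I\ \le\ 128\pi C_1\int_Z\Lambda_H^{k-1}\,|s|^2\cdot h\cdot b|_Z . \]
The metric $g\cdot b$ is locally bounded below on $\xr$, so $\st$ extends to $\xr$, and then to $X$ by normality. It equals $s$ on $Z\cap V$, hence on $Z$.

\step{5}{Finiteness of the right side}
It remains to show that \eqref{given} makes the right side of \eqref{estimate} finite, for then $I<\infty$ by \eqref{mu}. We may assume $s\ne0$. By (P2) and \eqref{given}, the weights of $b$ pull back to psh functions on the compact manifold $Z'$. So locally on $Z'$, the measure $|s|^2\cdot h\cdot b$ is comparable to $|u|^2e^{-\varphi}d\lambda$ with $u$ holomorphic and $\varphi$ psh. Here a zero $|z_i|^{2a}$ of $h$ is written as $|z_i^{\lceil a\rceil}|^2\,|z_i|^{-2(\lceil a\rceil-a)}$.

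By (P3), $e^{-\varphi}$ is locally in $L^p(|u|^2d\lambda)$ for some $p>1$. Every power of $\Lambda_H$ is locally integrable on $Z'$. H\"older's inequality gives the finiteness, and Theorem~\ref{main} follows with $C=128\pi C_1$. \qed

\section{Necessity of the logarithmic factor}

Obstructions to replacing the Ohsawa measure by a less singular one are known for singular hypersurfaces, by work of Guan--Li and Kim--Seo (see \cite{KS}). Kim \cite{K19} expected similar obstructions for lc centers. In the following example, even a logarithm cannot be spared.

\begin{proposition}\label{cone}
There are $X,D,A,Z$ as in Section~\ref{setting}, with $k=2$ and only one lc place, having the following property. Let $h$ be any Kawamata metric, $H\not\supset Z$ any hyperplane section, and $g$ any metric which dominates a smooth metric on some nonempty open subset of $\xr$. If $0\le\beta<1$, then \eqref{estimate} with $\Lambda_H^\beta$ in place of $\Lambda_H^{k-1}$ fails for every constant $C$, even for a fixed $B$, a fixed $s$ and smooth metrics $b$.
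\end{proposition}

\noindent The case $\beta=0$ is the estimate of \cite[Theorem 4.2]{K10}.

\begin{proof}
In $\PP^4$ with coordinates $\zeta=[x:y:z:w:u]$, let
\[ X=\{xy=zw\},\qquad Z=\{x=y=w=0\}. \]
The line $Z$ passes through the vertex $o=[0:0:0:0:1]$, and $z/u$ is a coordinate on $Z$ at $o$. The linear system spanned by $x^2,y^2,w^2,wz,wu$ has base locus $Z$. Let $\mathfrak a$ be its base ideal. Let $D$ be half the sum of two general members, and $A$ half the sum of two general hyperplane sections. Then $K_X+L=\OO_X$.

\smallskip
\textit{The Kawamata metric.} On a log-resolution of $\mathfrak a$ and $\divisor(z)$, the moving parts of $D$ and $A$ have coefficients $1/2$ and are transversal to the other divisors. So lc places can be computed from $\mathfrak a$. The chart $z=1$ is smooth, it contains $Z\setminus\{o\}$, and $\mathfrak a=(x,y)^2$ on it. There the pair is lc, and its only lc place $E$ comes from the blow-up of $Z$. On the chart $u=1$, the toric pair $(X,\divisor(zw))$ is lc and $w\in\mathfrak a$. Hence $(X,D_1+\divisor(z))$ is lc near $o$, and $o$ is not an lc center of $(X,D_1)$.

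Thus $(X,D)$ and $(X,D_1)$ are lc, with the single lc place $E$, and the discriminant on $Z'=Z$ has coefficients less than $1$. Restricting the crepant pullback of $D_1+\divisor(z)$ to $E$ shows that $t_o\ge1$. So $\nu_h$ is a finite measure, and $\nu_h\le C\,d\lambda(z)$ near $o$.

\smallskip
\textit{The norm on $Z$.} Let $O$ be an open set on which $g$ dominates a smooth metric. For $a_1,a_2\in\CC$, the substitution
\[ (x,y,z)\mapsto(x+a_1w,\ y+a_2w,\ z+a_2x+a_1y+a_1a_2w) \]
preserves $xy-zw$ and is the identity on $Z$. After such a change of coordinates, $O$ contains a point $[0:0:0:w_0:1]$ with $w_0\ne0$. In these coordinates take, for small $r>0$,
\[ B=\OO(2),\qquad s=u^2|_Z,\qquad b_r=\bigl(|z|^2+r^2|\zeta|^2\bigr)^{-2}. \]
Each $b_r$ is smooth and has positive curvature. In the chart $u=1$ we have $\|s\|^2_{b_r}\le C(|z|^2+r^2)^{-2}$, and $\Lambda_H\le C\log(1/|z|)$ on $Z$ near $o$. Therefore
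\begin{equation}\label{upper}
\int_Z\Lambda_H^\beta\,|s|^2\cdot h\cdot b_r\le C\,r^{-2}\bigl(\log(1/r)\bigr)^\beta .
\end{equation}

\textit{The norm on $X$.} Let $\st$ be any extension of $s$. In the chart $u=1$, a small polydisc $\{|x|,|y|,|w-w_0|<\delta\}$ is a coordinate neighborhood in $O$, with $z=xy/w$. On its subset $\{|xy|<r\}$ we have $b_r\ge cr^{-4}$. The set $\{|x|,|y|<\delta,\ |xy|<r\}$ is invariant under rotations of $x$ and of $y$, and its volume is at least $cr^2\log(1/r)$. The mean value inequality in $x$ and $y$ gives
\[ \int_X|\st|^2\cdot g\cdot b_r\ \ge\ c\,r^{-2}\log(1/r)\int_{|w-w_0|<\delta}|\st(0,0,0,w,1)|^2\,d\lambda(w). \]
The function $\st(0,0,0,w,1)$ is a polynomial in $w$ of degree at most $2$. Its value at $w=0$ is $s(o)=1$. So the last integral has a positive lower bound independent of $\st$. Comparing with \eqref{upper} as $r\to0$ proves the proposition.
\end{proof}

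\begin{remark}
The variety in this example is singular. We do not know whether the factor $\Lambda_H^{k-1}$ can be dropped when $X$ is smooth and $1<k<\dim X$.
\end{remark}

\end{document}
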